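# Sequential posted pricing: efficient approximation schemes for any number of units, and their limits

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A seller has $K$ identical units and faces $n$ unit-demand buyers. Their values are independent, with explicitly given finite distributions. The seller approaches each buyer at most once, with a take-it-or-leave-it price. A *sequential posted-price mechanism* (SPM) fixes the order and prices in advance. An *adaptive* one (ASPM) may base both on earlier answers. The goal is to maximize expected revenue within the given class. We write $|I|$ for the input length.

### Previous results

Chakraborty, Even-Dar, Guha, Mansour and Muthukrishnan [3] gave a PTAS for each problem, for all $K$. In the worst case over $K$, the exponent of $n$ is $\mathrm{poly}(1/\varepsilon)$ for SPMs and $(1/\varepsilon)^{O(\varepsilon^{-2})}$ for ASPMs. To my knowledge, these are still the best bounds for general $K$.

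More is known for $K=1$, which is closely tied to the *free-order prophet problem* [4]. In that problem one chooses an order in which to inspect independent nonnegative variables, and a stopping rule, to maximize the expected accepted value.

- Segev and Singla [15] and Liu, Paes Leme, Pál, Schneider and Sivan [12] gave *efficient* schemes (EPTASs), with running time $f(\varepsilon)|I|^{O(1)}$, for free-order prophets. The bound in [12] is $f(\varepsilon)=\exp(\varepsilon^{-O(1)})$.
- Derakhshan, Ghasemi and MacRury [6] extended the EPTAS of [15] to further single-item problems, including revenue maximization.
- Single-unit pricing [17] and free-order prophets [1] are NP-hard for three-point distributions. An FPTAS is given in [1] for three-point distributions with a common top value, such as supports $\{0,m_i,1\}$. I know of no earlier result excluding an FPTAS in general.

### New results

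Both algorithms below are deterministic. In both, $K$ is part of the input, $\varepsilon\in(0,1/2)$, and all hidden constants are absolute.

**Theorem 1.** A $(1-\varepsilon)$-optimal SPM can be computed in time
$$2^{O(\varepsilon^{-1/2}\log^{5/2}(1/\varepsilon))}\,|I|^{O(1)}.$$

**Theorem 2.** A $(1-\varepsilon)$-optimal ASPM can be computed in time $2^{(1/\varepsilon)^{O(1)}}|I|^{O(1)}$.

**Theorem 3.** Fix any $K\ge1$, and allow at most three values per buyer. Both problems are strongly NP-hard and have no FPTAS unless P = NP. Moreover, there is an absolute constant $c$ such that, under the Exponential Time Hypothesis (ETH), neither has an approximation scheme with running time
$$2^{O(\varepsilon^{-1/2}/\log^{c}(1/\varepsilon))}\,|I|^{O(1)}.$$

**Corollary 4.** The bounds of Theorems 1 and 3 also hold for the free-order prophet problem.

Thus both halves of the main theorem of [3] improve from a PTAS to a singly exponential EPTAS. For SPMs and free-order prophets, the optimal dependence on $\varepsilon$ under ETH is $2^{\tilde\Theta(1/\sqrt\varepsilon)}$. Both sides of this bound are new even for $K=1$. For ASPMs with $K\ge2$, I do not determine the optimal power of $1/\varepsilon$ in the exponent.

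## 2. Preliminaries

We use a slightly more general model. Buyer $i$ has a finite menu of rational *options* $(p,q)$, with $p\ge0$ and $q\in[0,1]$, including the null option $(0,0)$. An offered option is accepted with probability $q$, independently of the past. It then earns $p$ and uses one unit. A value distribution gives the options $(p,\Pr[v_i\ge p])$ for $p$ in its support.

We call $q$ the *mass* of an option and $r=pq$ its *reward*. Expected revenue equals the expected total reward of the offers made.

An ASPM is represented by an acyclic decision diagram. Every path contains at most one offer per buyer and at most $K$ acceptances. We also allow coin-toss nodes. They can be removed at the end without loss, by choosing the better successor of each one in backward induction.

A *selection* $x$ picks one option per buyer. Its best order is by decreasing price, which collects the $K$ highest accepted prices. Hence
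$$\mathrm{Rev}(x)=\int_0^\infty \mathbb E\min\{K,N(t)\}\,dt, \tag{1}$$
where $N(t)$ counts the buyers whose selected price exceeds $t$ and who would accept it.

**Lemma 5.** Let $N$ be a sum of independent Bernoulli variables. Put $\mu=\mathbb EN$, $f=\mathbb E\min\{K,N\}$ and $\beta=\Pr[N<K]$.

(a) $\max\{\beta\mu,(1-\beta)K\}\le f\le\min\{\mu,K\}$.

(b) The quantity $e^{-(\sqrt K-\sqrt\mu)^2}$ is an upper bound on $1-\beta$ if $\mu\le K$, and on $\beta$ if $\mu\ge K$. In particular, $\mu\ge4K/\varepsilon$ implies $\beta\le\varepsilon$.

(c) If $\mu\le K$, then $f\ge\max\{1/2,\,1-1/\sqrt K\}\,\mu$.

*Proof.* (a) Write $N=\sum_iB_i$. Then $f=\sum_i\mathbb EB_i\cdot\Pr[B_1+\dots+B_{i-1}<K]\ge\beta\mu$. The other bounds are immediate.

(b) Assume $\mu>0$ and put $z=\sqrt{K/\mu}$. Markov's inequality for $z^N$ bounds the relevant tail by $e^{\mu(z-1)-K\ln z}$. Now use $\ln z\ge1-1/z$.

(c) We have $\min\{K,N\}\ge N-N(N-1)/(2K)$ and $\mathbb EN(N-1)\le\mu^2$, so $f\ge\mu/2$. Next, $\mu-f=\mathbb E(N-K)_+$. If $\mu\ge K/4$, this is at most $\mathbb E(N-\mu)_+\le\sqrt\mu/2\le\mu/\sqrt K$. Otherwise it is at most $\mathbb E(N-\mu)^2/(4(K-\mu))\le\mu/(3K)$. ∎

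**Large $K$ and scaling.** As in [3], consider the linear program
$$U=\max\Big\{\sum_{i,o} r_{io}x_{io}\;:\;\sum_{i,o} q_{io}x_{io}\le K,\quad \sum_o x_{io}=1\ \ \forall i,\quad x\ge0\Big\}.$$
The offer probabilities of any ASPM, padded with null options, are feasible. So $U$ bounds both optima from above.

Choose each buyer's option independently according to an optimal solution. By (1) and Lemma 5(c), the expected revenue is at least $\max\{1/2,1-1/\sqrt K\}U$. Conditional expectations, computed by convolution, derandomize this choice in polynomial time. This proves Theorems 1 and 2 when $K>\varepsilon^{-2}$.

In the rest of Sections 2–4 we assume that $1/\varepsilon\ge10$ is an integer and that $K\le\varepsilon^{-2}$. The case $U=0$ is trivial, so we scale to $U=1$. Both optima then lie in $[1/2,1]$, and additive error $O(\varepsilon)$ suffices.

**Rounding the instance.** Put $H=1/\varepsilon$, $\kappa=\varepsilon/K$ and $G=H/\kappa$.

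1. Replace each option $(p,q)$ having $p>H$ by $(H,pq/H)$. This is valid because $pq\le U=1$.
2. Round all prices down to the grid $\{0,\kappa,\dots,H\}$.
3. For each buyer and price, keep only an option of largest mass. Also keep the null option.

**Lemma 6.** Rounding lowers each optimum by at most $2\varepsilon$. An SPM or ASPM for the rounded instance can be efficiently converted to one of the same kind for the original instance, with no less revenue.

*Proof.* Step 1 preserves each reward $r$ and raises the mass by at most $\varepsilon r$. Couple the runs of a mechanism before and after this step, so that they agree until the first additional acceptance. Such an acceptance occurs with probability at most $\varepsilon$ times the original revenue, hence at most $\varepsilon$. The expected revenue of the original run after that point is at most $1$. So Step 1 loses at most $\varepsilon$.

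Step 2 loses at most $K\kappa=\varepsilon$. Step 3 loses nothing, because a deleted option is a mixture of a retained option and the null option.

Conversely, each rounded option comes from an original option with no larger mass and no smaller reward. In an SPM, substituting the original options in the same order only raises the probability of reaching each buyer. In an ASPM, make the original offer, and after a rejection toss a coin so that the acceptance branch has its prescribed probability. ∎

We now work with the rounded instance. By Lemma 6, every mechanism for it earns at most $1$.

## 3. Non-adaptive mechanisms

We show that $\tilde O(\varepsilon^{-1/2})$ additive statistics suffice to certify near-optimal revenue. We first give a fast way to search over such statistics.

### 3.1 Searching over sums of vectors

We use geometric trimming, as for approximate Pareto sets [14]. It is applied along a balanced tree, a device also used in [10].

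**Lemma 7.** Let $Z_1,\dots,Z_n\subset\mathbb Q_{\ge0}^D$ be finite nonempty sets, and let $0<\eta\le1\le B$. In time $(2DB/\eta)^{O(D)}$ times a fixed polynomial in the input length, one can compute a list of tuples in $\prod_iZ_i$ with the following property. For every tuple whose sum lies in $[0,B]^D$, some listed tuple has a sum within $\eta$ of it in every coordinate.

*Proof.* Add $1/n$ to every coordinate of every vector. This shifts all complete sums by $1$. Put $B'=B+1$, $h=\lceil\log_2n\rceil+1$ and $\alpha=\eta/(2hB')$. Then $(1+\alpha)^h\le1+\eta/B'\le2$.

Place the sets at the leaves of a balanced binary tree. The candidates at a leaf are its vectors. The candidates at an internal node are all pairs from its children's lists. At each node, discard candidates whose sum has a coordinate above $2B'$. Of the rest, keep one in each cell of the grid given by the powers of $1+\alpha$.

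Fix a target tuple. By induction, a node of height $k$ (leaves have height $1$) keeps a partial sum within a factor $(1+\alpha)^k$ of the target's partial sum in every coordinate. The candidate needed in the induction is never discarded as too large, since $(1+\alpha)^h\le2$. At the root the additive error is at most $\eta$.

Every retained coordinate lies in $[1/n,2B']$. So each list has at most $b^D$ entries, where $b\le(2B/\eta)^{O(1)}(1+\ln n)^2$. Each internal node examines at most $b^{2D}$ pairs. Finally, $(1+\ln n)^{4D}\le(4D)!\cdot en$, because $y^k/k!\le e^y$. ∎

### 3.2 Fingerprints of Bernoulli sums

The *order-$d$ fingerprint* of a sum of independent Bernoulli$(q_i)$ variables consists of the $2d+1$ numbers
$$\#\{i:q_i>\tfrac12\},\qquad \sum_{q_i\le1/2}q_i^\ell,\qquad \sum_{q_i>1/2}(1-q_i)^\ell\qquad(1\le\ell\le d).$$
Moment matching for such sums is a known technique [5]. We need a version that tolerates inexact moments.

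**Lemma 8.** Let $\lambda\ge1$ be an integer, $d=15\lambda$ and $\eta=8^{-d}$. If the order-$d$ fingerprints of $N$ and $N'$ differ by at most $\eta$ in every coordinate, then $|\Pr[N=k]-\Pr[N'=k]|\le4e^{-\lambda}$ for all $k$.

*Proof.* First suppose that all parameters are at most $1/2$. Let $S_\ell$ and $S'_\ell$ be their power sums. Fix a real $\theta$ and put $u=e^{\mathrm i\theta}-1$. The characteristic functions at $\theta$ are $\phi=\prod_i(1+q_iu)$ and $\phi'=\prod_i(1+q_i'u)$. We claim that $|\phi-\phi'|\le2e^{-\lambda}$.

Since $|1+qu|^2=1-q(1-q)|u|^2$, we have $|\phi|\le e^{-S_1|u|^2/4}$, and likewise for $\phi'$. This proves the claim if both $S_1|u|^2$ and $S_1'|u|^2$ are at least $4\lambda$.

Otherwise both are at most $4\lambda+4\eta\le8\lambda$. For complex $s$, define
$$F(s)=\prod_i(1+q_ius)e^{-q_ius},\qquad A(s)=\sum_{\ell=2}^d\frac{(-1)^{\ell-1}}{\ell}(S'_\ell-S_\ell)(us)^\ell .$$
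Define $\tilde F$ like $F$, using the $q_i'$. On the disc $|s|\le2$, the inequality $|(1+z)e^{-z}|\le e^{|z|^2/2}$ gives $|F|\le e^{2|u|^2S_2}\le e^{8\lambda}$. The same bound holds for $\tilde F$. Also $|A|\le\eta4^d=2^{-d}$ on this disc.

Comparing logarithms near $0$ shows that $\tilde F-Fe^A$ has a zero of order at least $d+1$ at $0$. Its modulus on the disc is at most $4e^{8\lambda}$. By the maximum principle,
$$|\tilde F(1)-F(1)e^{A(1)}|\le4e^{8\lambda}2^{-d-1}\le e^{-\lambda}.$$
Multiply by $e^{S_1'u}$, whose modulus is at most $1$. This gives $|\phi'-\phi e^z|\le e^{-\lambda}$, where $z=(S_1'-S_1)u+A(1)$. Since $|z|\le2^{1-d}$, we have $|e^z-1|\le e^{-\lambda}$. The claim follows.

In general, the two counts of parameters above $1/2$ are integers within $\eta$ of each other, so they are equal. Each of $N,N'$ is this count, plus one Bernoulli sum, minus an independent one, with all parameters at most $1/2$. So their characteristic functions differ by at most $4e^{-\lambda}$ everywhere. Fourier inversion finishes the proof. ∎

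### 3.3 Proof of Theorem 1

Take $\lambda=\lceil\ln(4\varepsilon^{-7})\rceil$, and $d,\eta$ as in Lemma 8. Then $d=O(\log(1/\varepsilon))$, $\eta\le\varepsilon^7$ and $1/\eta=\varepsilon^{-O(1)}$.

For a selection $x$ and $1\le j\le G$, let $N_j$ count the accepting buyers whose selected price is at least $(G+1-j)\kappa$. Define $\mu_j,f_j,\beta_j$ from $N_j$ as in Lemma 5. Then $\mu_j$ is nondecreasing in $j$, and $\mathrm{Rev}(x)=\kappa\sum_jf_j$.

Given a partition of $\{1,\dots,G\}$ into intervals, the *signature* of $x$ lists, for each interval $J=[a,b]$,
$$\text{the fingerprint of }N_a,\qquad \mu_a,\qquad \mu_b,\qquad \sum_{j\in J}\mu_j.$$
The signature is a sum of nonnegative vectors, one for each selected option.

**Algorithm.** Put $\Lambda=1+\sqrt{\ln(1/\varepsilon)}$, $C=\lceil2\Lambda/\sqrt\varepsilon\rceil+4$ and $W=5\varepsilon^{-3}$. For every partition into at most $C$ intervals, apply Lemma 7 to the signatures, with accuracy $\eta$ and $B=2GW$. Evaluate all listed selections by (1), and return the best.

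There are at most $G^C$ partitions. The dimension is at most $C(2d+4)=O(\varepsilon^{-1/2}\log^{3/2}(1/\varepsilon))$. This gives the claimed running time.

**The reference solution.** Truncate an optimal SPM as soon as its total mass reaches $4K/\varepsilon$, if it ever does. By Lemma 5(b), this loses at most $\varepsilon$. Call the resulting selection $x^*$, and mark its quantities with stars. Its total mass is at most $W$, so its signature coordinates are at most $B$.

Put $y_j=\sqrt{\mu_j^*}$, and partition the indices as follows:

- the *head* consists of those with $y_j\le\sqrt K-\Lambda$;
- the *tail* consists of those with $y_j\ge\sqrt K+\Lambda$;
- the remaining indices are grouped by the value of $\lfloor y_j/\sqrt\varepsilon\rfloor$.

This gives at most $C$ nonempty intervals. For this partition, the algorithm lists a selection $x$ whose signature is within $\eta$ of that of $x^*$. We show that every interval $J=[a,b]$ satisfies
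$$\sum_{j\in J}f_j\ge(1-2\varepsilon)\sum_{j\in J}f_j^*-6\varepsilon^2|J|. \tag{2}$$

**The head.** Here $\sqrt{\mu_j}\le y_b+1\le\sqrt K-\sqrt{\ln(1/\varepsilon)}$. Lemma 5 gives $f_j\ge(1-\varepsilon)\mu_j$. Also $\sum_J\mu_j\ge\sum_J\mu_j^*-\eta\ge\sum_Jf_j^*-\eta$. This proves (2).

**The tail.** Here $\sqrt{\mu_j}\ge y_a-1\ge\sqrt K+\sqrt{\ln(1/\varepsilon)}$. Hence $f_j\ge(1-\varepsilon)K\ge(1-\varepsilon)f_j^*$.

**The other intervals.** Put $w_j=\mu_j-\mu_a$. The increment $Y=N_j-N_a$ is independent of $N_a$ and has mean $w_j$. By Bonferroni's inequality, $\Pr[Y\ge1]\ge w_j-w_j^2/2$. The difference $\min\{K,N_j\}-\min\{K,N_a\}$ is zero if $N_a\ge K$, and otherwise lies between $\mathbf 1[Y\ge1]$ and $Y$. So for every selection,
$$f_a+\beta_a(w_j-w_j^2/2)\le f_j\le f_a+\beta_aw_j. \tag{3}$$

Put $\omega=2\sqrt{\varepsilon\mu_a^*}$. Since $y_b\le y_a+\sqrt\varepsilon$, we have $\mu_b^*-\mu_a^*\le\omega+\varepsilon$, and hence $w_j\le\omega+2\varepsilon$. Multiplying by $w_j$ and using $\omega w_j\le(\omega^2+w_j^2)/2$ gives
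$$w_j^2/2\le2\varepsilon\mu_a^*+2\varepsilon w_j.$$
Lemma 5(a) gives $\beta_a\mu_a^*\le f_a+\eta$. Substituting both bounds in (3),
$$f_j\ge(1-2\varepsilon)(f_a+\beta_aw_j)-\eta. \tag{4}$$

Let $\bar w$ be the average of $w_j$ over $J$. The signatures give $|\bar w-\bar w^*|\le2\eta$. Lemma 8 gives $|f_a-f_a^*|\le K^2\varepsilon^7\le\varepsilon^3$ and $|\beta_a-\beta_a^*|\le K\varepsilon^7\le\varepsilon^5$. As $\bar w^*\le W$,
$$f_a+\beta_a\bar w\ge f_a^*+\beta_a^*\bar w^*-(\varepsilon^3+5\varepsilon^2+2\eta).$$
Sum (4) over $J$, and apply the upper bound in (3) to $x^*$. This proves (2).

Finally, $\kappa G=1/\varepsilon$, so summing (2) gives $\mathrm{Rev}(x)\ge(1-2\varepsilon)\mathrm{Rev}(x^*)-6\varepsilon$. Lemma 6 and a rescaling of $\varepsilon$ complete the proof. ∎

## 4. Adaptive mechanisms

We first approximate an optimal policy by a tree of blocks of offers, of depth $\mathrm{poly}(1/\varepsilon)$. Enumerating such trees would take doubly exponential time. We avoid this by showing that $\mathrm{poly}(1/\varepsilon)$ synthetic buyers can stand in for all low-probability buyers, simultaneously for every tree.

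### 4.1 Bounding the total mass

This step is in the spirit of the decomposition in [12]. Put $M=5K/\varepsilon^2$. Let $q_i(t)$ be the largest mass among buyer $i$'s options of price at least $t$, or zero if there are none. Fix the largest positive grid price $t$ with $\sum_iq_i(t)\ge M$. If there is no such price, put $t=0$.

The *shifted instance* has the options $(p-t,q)$ for $p>t$, together with the null options. Let $s_i$ be the largest mass of buyer $i$ in this instance. By the choice of $t$,
$$\sum_is_i\le M.$$
Let $V(S,k)$ be the adaptive optimum of the shifted instance with buyer set $S$ and $k\le K$ units. It is nondecreasing in $S$ and at most $1$. Write $V=V([n],K)$.

**Lemma 9.** The adaptive optimum of the rounded instance is at most $Kt+V$. Conversely, a mechanism with revenue $z$ in the shifted instance can be efficiently converted to one with revenue at least $(1-\varepsilon)(Kt+z)$ in the rounded instance.

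*Proof.* For the first claim, run an optimal mechanism, replacing each offer of price at most $t$ by a coin with the same acceptance probability. This gives a mechanism for the shifted instance. The claim follows from $p\le t+(p-t)_+$.

The converse is trivial if $t=0$. Otherwise, greedily form $1/\varepsilon$ disjoint groups of buyers, each with $\sum q_i(t)\in[4K/\varepsilon,\,4K/\varepsilon+1]$. The value of $M$ makes this possible. Choose the group that contributes least to $z$. It contributes at most $\varepsilon z$.

Run the given mechanism at the unshifted prices, replacing offers to this group by coins. Then offer any unsold units to the group's members, using options that attain $q_i(t)$. By Lemma 5(b), all $K$ units are sold with probability at least $1-\varepsilon$. Every sale pays $t$ plus a nonnegative surplus, and the expected total surplus is at least $(1-\varepsilon)z$. ∎

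We now work with the shifted instance.

### 4.2 Skeletons

Grouping adaptive offers into blocks is an idea from [2, 3, 9]. Put
$$\rho=\varepsilon/K,\qquad T=K+2M/\rho,\qquad \delta=\big(\varepsilon/(2HT)\big)^2.$$
Call buyer $i$ *special* if $s_i>\delta$. There are at most $M/\delta$ special buyers. A *pool* is any finite family of other buyers with prices at most $H$ and masses at most $\delta$. The non-special buyers of our instance form the pool $P$.

A *skeleton* $\pi$ is a rooted binary tree. Each internal node $v$ has a *sale child* $v1$, a *no-sale child* $v0$, a set of offers to special buyers, and a *capacity* $c_v\ge0$. Let $a_v$ be $c_v$ plus the total mass of these special offers. We require that:

- at each internal node, either $a_v\le\rho$, or there is a single special offer and $c_v=0$;
- each root-to-leaf path has at most $T$ internal nodes, at most $K$ sale edges, and at most one offer to each special buyer.

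Consider the random walk from the root that moves from $v$ to $v1$ with probability $a_v$, and otherwise to $v0$. Let $w_v$ be its probability of visiting $v$. Sums over $v$ range over internal nodes, so $\sum_vw_v\le T$.

A *filling* of $\pi$ by a pool $Q$ adds offers to buyers of $Q$ at the internal nodes. The added mass at $v$ must be at most $c_v$, and each buyer may occur at most once on each path. Its *value* is $\sum_vw_vR_v$, where $R_v$ is the total reward of all offers at $v$, special ones included. Note that $w_v$ does not depend on the filling.

Let $\mathrm{INT}(\pi,Q)$ be the largest value of a filling. Let $\mathrm{LP}(\pi,Q)$ be the optimum of the linear relaxation. It has variables $x_{iov}\ge0$, for $i\in Q$, and constraints
$$\sum_{i,o}q_{io}x_{iov}\le c_v\quad\text{for each }v,\qquad \sum_{v\in\text{path}}\sum_ox_{iov}\le1\quad\text{for each }i\text{ and each path}.$$

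**Lemma 10.** A filled skeleton of value $z$ gives an ASPM with revenue at least $(1-\rho)z$.

*Proof.* At $v$, make its offers in sequence until one is accepted, and in that case move to $v1$. This happens with probability at most $a_v$. If no offer is accepted, toss a coin so that the total probability of moving to $v1$ is exactly $a_v$. Then each node $v$ is visited with probability $w_v$. Given a visit, each of its offers is made with probability at least $1-\rho$. ∎

**Lemma 11.** Some skeleton $\pi^*$ satisfies $\mathrm{INT}(\pi^*,P)\ge V-\varepsilon$.

*Proof.* Fix an optimal first offer, possibly null, for every state $(S,k)$ with $S\ne\emptyset$ and $k\ge1$. All other states become leaves. From $(S,k)$, consider the sequence of offers made if all are rejected.

If the first offer has mass above $\rho$, it forms a block alone. Its buyer is special, since $\rho\ge\delta$. Otherwise the block is the longest prefix of total mass at most $\rho$. Put the block at a node whose capacity is the mass of the block's pool offers. Let $S'$ be the set of remaining buyers, and construct the children recursively from $(S',k-1)$ and $(S',k)$.

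*Depth.* If $v$ and $v0$ are both internal, then $a_v+a_{v0}>\rho$. The total mass on a path is at most $M$. On a path with $\ell$ internal nodes, at least $\ell-K$ consecutive pairs of them are joined by no-sale edges. Thus $(\ell-K)\rho\le2M$, so $\ell\le T$.

*Value.* Suppose a block has total reward $R$ and mass $a$. We claim that
$$V(S,k)\le R+aV(S',k-1)+(1-a)V(S',k)+\rho\,[V(S,k-1)-V(S',k-1)]. \tag{5}$$
For a single offer, this follows from the Bellman equation. Otherwise $a\le\rho$. Let the $j$th offer have reward $r_j$ and mass $q_j$, and leave the buyer set $S_j$, with $S_0=S$. Then
$$\begin{aligned}V(S_{j-1},k)-V(S_j,k)&=r_j-q_j[V(S_j,k)-V(S_j,k-1)]\\&\le r_j-q_j[V(S',k)-V(S,k-1)].\end{aligned}$$
Summing over $j$ gives $V(S,k)\le R+(1-a)V(S',k)+aV(S,k-1)$, which implies (5).

Put $\Phi(S)=\sum_{k=0}^{K-1}V(S,k)\le K$. The last term of (5) is at most $\rho[\Phi(S)-\Phi(S')]$. By induction, the subtree built from $(S,k)$ has value at least $V(S,k)-\rho\Phi(S)$. Finally, $\rho K=\varepsilon$. ∎

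**Lemma 12.** For every skeleton $\pi$ and pool $Q$, a filling of value at least $\mathrm{LP}(\pi,Q)-\varepsilon$ exists. It can be computed in time polynomial in the sizes of $\pi$ and $Q$.

*Proof.* A *plan* for a buyer is a set of node–option pairs with at most one pair on each path. Any vector $(x_{iov})_{o,v}$ satisfying the path constraints is a mixture of polynomially many plans. To see this, lay out half-open intervals of lengths $x_{iov}$ consecutively at node $v$, starting from the total length used at its proper ancestors. A uniform point of $[0,1)$ selects the pairs whose intervals contain it, and these form a plan.

Take an optimal LP solution and choose the buyers' plans independently. The pool mass $X_v$ at $v$ has mean at most $c_v\le1$ and variance at most $\delta$. Hence
$$Y=\sum_vw_v\Big[R_v-\frac{H}{2\sqrt\delta}(X_v-\mathbb EX_v)^2\Big]$$
has expectation at least $\mathrm{LP}(\pi,Q)-HT\sqrt\delta/2$. Since $Y$ is quadratic in the independent choices, conditional expectations find an outcome with $Y\ge\mathbb EY$ in polynomial time.

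At each node, delete pool offers until the capacity is respected. The deleted mass is at most
$$|X_v-\mathbb EX_v|+\delta\le\frac{(X_v-\mathbb EX_v)^2}{2\sqrt\delta}+\frac{\sqrt\delta}2+\delta.$$
Prices are at most $H$. So the remaining value is at least
$$Y-HT(\sqrt\delta/2+\delta)\ge\mathrm{LP}(\pi,Q)-2HT\sqrt\delta=\mathrm{LP}(\pi,Q)-\varepsilon.\qquad∎$$

### 4.3 One small pool for all skeletons

In the dual of the LP, each pool buyer solves a separate optimal stopping problem. Put $g_i(\tau)=\max_{(p,q)}q(p-\tau)\ge0$, where the maximum is over buyer $i$'s menu. Given numbers $\tau_v$ at the internal nodes, define $h_v(i)=0$ at the leaves and
$$h_v(i)=\max\{g_i(\tau_v),\ a_vh_{v1}(i)+(1-a_v)h_{v0}(i)\}. \tag{6}$$
Let $R_v^{\rm sp}$ be the reward of the special offers at $v$. Then
$$\mathrm{LP}(\pi,Q)=\min_{0\le\tau_v\le H}\Big\{\sum_vw_v(R_v^{\rm sp}+c_v\tau_v)+\sum_{i\in Q}h_{\rm root}(i)\Big\}. \tag{7}$$

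To verify (7), ignore nodes with $w_v=0$, and dualize the capacity constraint at $v$ with multiplier $w_v\tau_v\ge0$. The remaining maximization separates over buyers. By the decomposition in Lemma 12, each buyer's maximum is attained by a plan, and (6) computes the value of the best plan. Strong LP duality now applies. Values $\tau_v>H$ are unnecessary, because $g_i$ vanishes on $[H,\infty)$.

Put
$$\gamma=\varepsilon/(8HM),\qquad m=\max\{M/\delta,\ 2T^2/\gamma^3\}.$$
Both $1/\gamma$ and $m$ are integers bounded by $\varepsilon^{-O(1)}$. A *type* is a function $\theta$ from the price grid to $\{0,\gamma,2\gamma,\dots,1\}$. A *kernel* is a pool of $m$ buyers, each given by a type $\theta$, with the options $(p,\frac Mm\theta(p))$ and the null option. There are $2^{(1/\varepsilon)^{O(1)}}$ kernels.

**Lemma 13.** Some kernel $Q$ satisfies $|\mathrm{LP}(\pi,Q)-\mathrm{LP}(\pi,P)|\le\varepsilon$ for every skeleton $\pi$.

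The proof uses three standard facts. For a bounded function class $\mathcal F$ and points $\theta_1,\dots,\theta_m$, define
$$\mathcal R(\mathcal F)=\mathbb E_\sigma\sup_{h\in\mathcal F}\frac1m\sum_j\sigma_jh(\theta_j),$$
where the $\sigma_j$ are independent uniform signs.

- **Contraction** [16, Ch. 26]. Applying a fixed 1-Lipschitz map to each coordinate $h(\theta_j)$ does not increase $\mathcal R$. The map may depend on $j$.
- **Symmetrization** [16, Ch. 26]. If the $\theta_j$ are independent with law $\nu$, then $\mathbb E\sup_h\big(\mathbb E_\nu h-\frac1m\sum_jh(\theta_j)\big)\le2\,\mathbb E\mathcal R(\mathcal F)$. The same holds with the difference reversed.
- **Bounded differences** [13]. If flipping one sign changes $Z(\sigma)$ by at most $2H/m$, then $\mathbb Ee^{s(Z-\mathbb EZ)}\le e^{s^2H^2/(2m)}$ for all real $s$. By Jensen's inequality, any $L$ such variables therefore satisfy $\mathbb E\max Z\le\max\mathbb EZ+H\sqrt{2\ln L/m}$.

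*Proof of Lemma 13.* For a type $\theta$, put $g_\theta(\tau)=\max_p\theta(p)(p-\tau)_+$. On $[0,H]$ this function is 1-Lipschitz, takes values in $[0,H]$, and vanishes at $H$. Let $\Gamma=\{0,\gamma H,\dots,H\}$. Define classes of functions on types by $\mathcal F_0=\{0\}$ and
$$\mathcal F_k=\big\{\theta\mapsto\max\{g_\theta(\tau),h(\theta)\}\;:\;\tau\in\Gamma,\ h\in\operatorname{conv}\mathcal F_{k-1}\big\}.$$
Taking $\tau=H$ shows that these classes are nested. In particular, they contain $0$. Their members take values in $[0,H]$ and vanish at the zero type.

*Step 1: complexity grows only linearly with depth.* Fix any $m$ types. For $\tau\in\Gamma$, let
$$Z_\tau(\sigma)=\sup_{h\in\operatorname{conv}\mathcal F_{k-1}}\frac1m\sum_j\sigma_j\max\{g_{\theta_j}(\tau),h(\theta_j)\}.$$
Contraction gives $\mathbb EZ_\tau\le\mathcal R(\operatorname{conv}\mathcal F_{k-1})=\mathcal R(\mathcal F_{k-1})$. Bounded differences then give
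$$\mathcal R(\mathcal F_k)=\mathbb E\max_\tau Z_\tau\le\mathcal R(\mathcal F_{k-1})+H\sqrt{2\ln|\Gamma|/m}.$$
Since $\ln|\Gamma|\le1/\gamma$, the choice of $m$ yields $\mathcal R(\mathcal F_T)\le\gamma H$.

*Step 2: sampling.* Ignore buyers with $s_i=0$. For $i\in P$, define a type $\theta^i$ as follows. At price $p$, take the buyer's largest mass at that price (zero if none), divide by $s_i$, and round down to a multiple of $\gamma$. Let $\nu$ put weight $s_i/M$ on $\theta^i$ for each $i\in P$, and the remaining weight on the zero type.

Draw $m$ types independently from $\nu$. Since $0\in\mathcal F_T$, the supremum of the absolute deviation is at most the sum of the two one-sided suprema. By symmetrization, some outcome $\theta_1,\dots,\theta_m$ satisfies
$$\Big|\sum_{i\in P}s_ih(\theta^i)-\frac Mm\sum_jh(\theta_j)\Big|\le4\gamma HM=\frac\varepsilon2\qquad\text{for all }h\in\mathcal F_T. \tag{8}$$
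Let $Q$ be the corresponding kernel.

*Step 3: comparing the duals.* Fix a skeleton and multipliers $\tau_v\in[0,H]$. Round each $\tau_v$ to a nearest point $\hat\tau_v\in\Gamma$. Running (6) with $g_\theta(\hat\tau_v)$ in place of $g_i(\tau_v)$ gives a function $h\in\mathcal F_T$ at the root.

For $i\in P$, we have $|g_i(\tau_v)-s_ig_{\theta^i}(\hat\tau_v)|\le2\gamma Hs_i$ at every node. Maxima and convex combinations do not increase this error. So $|h_{\rm root}(i)-s_ih(\theta^i)|\le2\gamma Hs_i$. The same holds for the kernel buyers, with $M/m$ in place of $s_i$.

For each of the two pools, these errors total at most $2\gamma HM=\varepsilon/4$. With (8), this shows that the expressions minimized in (7) for $P$ and $Q$ differ by at most $\varepsilon$, for every choice of multipliers. Hence so do their minima. ∎

### 4.4 Proof of Theorem 2

Enumerate all kernels $Q$. For each one, compute a skeleton $\pi_Q$ maximizing $\mathrm{INT}(\pi,Q)$, by the following dynamic program.

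A state records the unused special and kernel buyers, the remaining number of sale edges, and the remaining depth. An action either stops or chooses the offers at the current node together with $a_v$. Given the offers, the objective is affine in $a_v$. So for a block of mass at most $\rho$, it suffices to try $a_v$ equal to that mass and $a_v=\rho$. For a single heavier special offer, $a_v$ is forced.

There are at most $m+M/\delta$ buyers, each with at most $G+2$ options. So there are $2^{(1/\varepsilon)^{O(1)}}$ states and actions. The skeleton has fewer than $2^{T+1}$ nodes, and all numbers have bit length polynomial in $|I|$ and $1/\varepsilon$.

Fill each $\pi_Q$ with the true pool $P$ using Lemma 12, and keep the best result. For the kernel of Lemma 13,
$$\begin{aligned}\mathrm{LP}(\pi_Q,P)&\ge\mathrm{LP}(\pi_Q,Q)-\varepsilon&&\text{(Lemma 13)}\\&\ge\mathrm{INT}(\pi^*,Q)-\varepsilon&&\text{(choice of }\pi_Q)\\&\ge\mathrm{LP}(\pi^*,Q)-2\varepsilon&&\text{(Lemma 12)}\\&\ge\mathrm{LP}(\pi^*,P)-3\varepsilon&&\text{(Lemma 13)}\\&\ge V-4\varepsilon&&\text{(Lemma 11)}.\end{aligned}$$
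The best filling therefore has value at least $V-5\varepsilon$.

Lemmas 10 and 9 turn it into a mechanism with revenue at least $(1-\varepsilon)^2(Kt+V)-5\varepsilon$. By Lemma 9, this is within $O(\varepsilon)$ of the adaptive optimum of the rounded instance. Apply Lemma 6, remove the coin nodes, and rescale $\varepsilon$. The total time is $2^{(1/\varepsilon)^{O(1)}}|I|^{O(1)}$. ∎

## 5. Lower bounds

Notation in this section is local. Take a formula with $m$ clauses, each containing three literals, with repetitions allowed. Let $u$ be the least number of clauses violated by a truth assignment. We encode the formula as a load-balancing problem. We then choose prices so that the revenue is a constant minus a quadratic penalty for imbalance.

### 5.1 From formulas to loads

The gadget is a variant of the one used for graph balancing in [8]. Let $d_x\ge1$ be the number of occurrences of variable $x$, counting both signs. Build a weighted multigraph with a target at each vertex.

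- There is a sink, with target $6m$.
- For each variable $x$, there are vertices $x$ and $\bar x$, each with target $d_x$. They are joined by a *variable edge* of weight $d_x$. Each also has $d_x$ unit edges to the sink.
- Each clause is a vertex with target $2$. It has one unit edge to the literal of each of its three occurrences, and two unit edges to the sink.

There are $N\le8m$ vertices. The total edge weight and the total target both equal $Z=14m$. An *orientation* assigns each edge to one of its endpoints. Let $\ell_j$ be the weight assigned to vertex $j$, and $L_j$ its target.

**Lemma 14.** If $u=0$, some orientation meets all targets exactly. In general, every orientation satisfies $\sum_j(\ell_j-L_j)^2\ge u$.

*Proof.* Given a satisfying assignment, give each variable edge to the false literal, and direct all other edges at that literal away from it. Give each true literal its occurrence edges. Each clause receives at most two occurrence edges. Use the sink edges to bring true literals and clauses up to their targets. The sink then meets its target because the totals agree.

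Given any orientation, declare a literal false if it holds its variable edge. That edge alone fills its target. A violated clause either holds all three of its occurrence edges, or sends one to a false literal. Each violated clause thus accounts for a distinct unit of excess load. So $\sum_j(\ell_j-L_j)_+\ge u$, and the claim follows by integrality. ∎

### 5.2 From loads to prices

Number the vertices $1,\dots,N$. Put $c_0=0$, and $c_j=1+j/N$ for $j\ge1$. Let $\Delta_j=c_j-c_{j-1}\ge1/N$. Define
$$W_j^*=\sum_{k\ge j}\frac{L_k}{Zc_k}\in[0,1],\qquad p_j=\sum_{k\le j}\Delta_ke^{W_k^*}.$$
Then $0=p_0<p_1<\dots<p_N\le2e<6$.

For each edge, of weight $a$, create a buyer. Its value is supported on $0$ and the prices of the edge's two endpoints. For each endpoint $j$,
$$\Pr[v\ge p_j]=1-\exp\big(-a/(Zc_j)\big).$$
This defines a distribution, because the right side decreases with $j$.

Let $K=1$, so that adaptivity is irrelevant. By (1), it is no loss to offer every buyer one of its two positive prices. Such selections correspond exactly to orientations. Put $R^*=p_N-2$.

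**Lemma 15.** An orientation meeting all targets has revenue $R^*$. Every orientation has revenue at most $R^*-10^{-5}u/m^3$.

*Proof.* Put $W_j=\sum_{k\ge j}\ell_k/(Zc_k)\in[0,1]$ and $D_j=W_j-W_j^*$, with $D_{N+1}=0$. The probability that no price of at least $p_j$ is accepted is $e^{-W_j}$. By (1),
$$\mathrm{Rev}=\sum_j(p_j-p_{j-1})(1-e^{-W_j})=p_N-\sum_j\Delta_je^{-D_j}.$$
Since $\sum_j\Delta_j=2$, the first claim follows.

For every orientation, the first-order term vanishes:
$$\sum_j\Delta_jD_j=\sum_k\frac{\ell_k-L_k}{Zc_k}\sum_{j\le k}\Delta_j=\frac1Z\sum_k(\ell_k-L_k)=0.$$
As $e^{-z}\ge1-z+z^2/3$ on $[-1,1]$, we obtain
$$R^*-\mathrm{Rev}\ge\frac1{3N}\sum_jD_j^2\ge\frac1{12N}\sum_j(D_j-D_{j+1})^2\ge\frac{\sum_j(\ell_j-L_j)^2}{48NZ^2}.$$
The last step uses $D_j-D_{j+1}=(\ell_j-L_j)/(Zc_j)$ and $c_j\le2$. Now apply Lemma 14 and $48NZ^2\le10^5m^3$. ∎

### 5.3 Proof of Theorem 3

**Rational data.** Put $\zeta=10^{-9}m^{-4}$. In polynomial time, replace each positive price and its acceptance probabilities by multiples of $\zeta$ within distance $\zeta$. Consecutive prices differ by at least $1/N$, and a buyer's two probabilities differ by at least $1/(4eNZ)$. So their strict orders are preserved.

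There are at most $14m$ buyers. Hence the revenue of each selection changes by at most $\zeta+6\cdot14m\zeta\le10^{-7}m^{-3}$. All numerators and denominators are now polynomially bounded.

**Any fixed $K$.** Add $K-1$ buyers with deterministic value $6$. Selling to them first earns $6(K-1)$ plus the single-unit optimum. No ASPM does better. In every run, its revenue is at most $6(K-1)$ plus the price of its first sale to an original buyer, taken as zero if there is none. The expectation of that price is at most the single-unit optimum.

**The gap.** Suppose we are promised that either $u=0$ or $u\ge u_0$, where $u_0\ge1$. Put $\xi=10^{-7}u_0/m^3$ and $\varepsilon=\xi/K$. The optimum is at most $6K$. So a $(1-\varepsilon)$-optimal mechanism earns

- at least $6(K-1)+R^*-7\xi$ if $u=0$;
- at most $6(K-1)+R^*-99\xi$ if $u\ge u_0$.

We can distinguish these cases by evaluating the mechanism and computing $R^*$ to within $\xi$.

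With $u_0=1$, this decides 3SAT, and $1/\varepsilon=O(m^3)$. This proves strong NP-hardness and excludes an FPTAS unless P = NP.

**ETH.** We use two published results.

- By the sparsification lemma [11], ETH implies that 3SAT with $s$ clauses cannot be solved in time $2^{o(s)}$.
- By Dinur's quasi-linear PCP theorem [7], there are constants $\alpha,b>0$ and a polynomial-time reduction from 3SAT with $s$ clauses to 3SAT with $m=O(s\log^bs)$ clauses. It maps satisfiable formulas to formulas with $u=0$, and unsatisfiable formulas to formulas with $u\ge\alpha m$.

Take $u_0=\lceil\alpha m\rceil$, so that $\varepsilon^{-1/2}=\Theta(m)$. With $c=b+1$, a scheme with the running time in Theorem 3 would solve 3SAT in time $2^{O(s/\log s)}$. This contradicts ETH. ∎

### 5.4 Proof of Corollary 4

**Upper bound.** For each fixed order, a threshold stopping rule is optimal. Give variable $X_i$ the options $(\mathbb E[X_i\mid X_i\ge\theta],\Pr[X_i\ge\theta])$ for $\theta$ in its support. Threshold policies become single-unit SPMs with the same value, so Theorem 1 applies.

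**Lower bound.** We use the virtual-value correspondence (compare [4]). Consider a buyer in the rational single-unit instance above. Its positive-price options are $(p,q)$ and $(p',q')$, with $p>p'$ and $q<q'$. Put $z=(p'q'-pq)/(q'-q)$, so that $z<p'$.

Let $X$ equal $p$ with probability $q$, equal $z_+$ with probability $q'-q$, and equal $0$ otherwise. For every continuation value $y\ge0$,
$$\begin{aligned}\mathbb E\max\{X,y\}&=y+q(p-y)_++(q'-q)(z-y)_+\\&=y+\max\{0,\ q(p-y),\ q'(p'-y)\}.\end{aligned}$$
Thus optimal stopping and optimal pricing obey the same backward recursion, and they have the same value for every order. The new data still have polynomially bounded numerators and denominators. The proof of Theorem 3 therefore applies unchanged. ∎
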